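\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\et}{\textnormal{\'et}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title[Fundamental group schemes and liftings]{Fundamental Group Schemes of Varieties which lift to the Witt Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

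\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p\geq 5$. We prove a comparison theorem which computes the Nori and $S$-fundamental group schemes of a smooth projective variety over $k$ from the topology of a lifting to $W(k)$. For instance, a separable surjective morphism with a $2$-connected lifting induces an isomorphism of both group schemes. If a lifting has abelian fundamental group without $p$-torsion, then both group schemes are commutative. We also prove, for every $p$, that the homotopy sequence of Nori's fundamental group scheme is exact for smooth fibrations of smooth projective varieties which lift modulo $p^2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety over an algebraically closed field $k$ and let $x\in X(k)$. Nori's fundamental group scheme $\pi^N(X,x)$, introduced in \cite{No}, classifies torsors under finite group schemes. The $S$-fundamental group scheme $\pi^S(X,x)$, defined in \cite{BPS} for curves and in \cite{La1} in general, is Tannaka dual to the category of numerically flat bundles. There are faithfully flat maps $\pi^S\to\pi^N\to\pi^{\et}$. In characteristic $p$ the last group can be studied by lifting $X$ and using Grothendieck's specialization theorem. That theorem says nothing about torsors under infinitesimal group schemes, since neither these torsors nor their structure groups need lift.

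Accordingly, $\pi^N$ and $\pi^S$ have been computed one class of varieties at a time. Birational invariance is proved in \cite{HM}. Lefschetz theorems for ample divisors of large degree are proved in \cite{BHo} and \cite{La1}, and \cite[\S 11]{La1} treats ample divisors in the presence of a lifting modulo $p^2$. Symmetric powers of curves are treated in \cite{PS1} and Hilbert schemes of points on surfaces in \cite{PS2}. Gangopadhyay and Sebastian \cite{GS} treat the Quot scheme of torsion quotients of a bundle on a curve, by studying the fibers of the Hilbert-Chow map. In all these cases the answer is the one suggested by the topology of the corresponding complex variety, while the proof depends on the geometry at hand. In this article we deduce statements of this kind from the topology itself.

\medskip
\noindent
{\bf Notation}. The field $k$ is algebraically closed of characteristic $p>0$. We write $W=W(k)$, $W_2=W/p^2$ and $K=W[1/p]$. Varieties are connected, and $F$ is the absolute Frobenius. The symbols $\mc X$ and $\mc Y$ denote smooth projective $W$-schemes with connected special fibers $X$ and $Y$. For a morphism $\mc Y\to\mc X$ we denote by $f:Y\to X$ its special fiber and by $f_{\Kbar}$ its geometric generic fiber. Base points are chosen compatibly and are usually omitted.

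We say that $f_{\Kbar}$ is \emph{$2$-connected} if it induces an isomorphism on $\pi^{\et}$ and, for every finite \'etale cover $X'\to\mc X_{\Kbar}$ with pullback $Y'\to\mc Y_{\Kbar}$, the map $H^2(X',\mb Z/p)\to H^2(Y',\mb Z/p)$ is injective. This holds if the corresponding map of complex manifolds is bijective on $\pi_1$ and surjective on $\pi_2$. For an aspherical target, only the condition on $\pi_1$ remains.

Our main result is the following comparison theorem.

\begin{theorem*}[Theorem \ref{m-t}]
Let $\mc Y\to\mc X$ be a morphism over $W$.
\begin{enumerate}[(i)]
\item If $p\geq3$ and $f_{\Kbar}$ is surjective on $\pi^{\et}$, then $\pi^N(Y)\to\pi^N(X)$ is faithfully flat.
\item If $p\geq5$ and $f_{\Kbar}$ is $2$-connected, then $\pi^N(Y)\to\pi^N(X)$ is an isomorphism if and only if $\pi^{\et}(Y)\to\pi^{\et}(X)$ is an isomorphism.
\item Let $p\geq 5$ and let $f_{\Kbar}$ be $2$-connected. Assume that $f$ is surjective and separable, or that $\pi^{\et}(\mc X_{\Kbar})$ is abelian. Then $\pi^?(Y)\to\pi^?(X)$ is an isomorphism for $?=S,N,\et$.
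\end{enumerate}
\end{theorem*}

\noindent
No flatness of $f$ is required, and its fibers may be disconnected or singular. Applying the theorem to the Albanese map gives the following.

\begin{corollary*}[Corollary \ref{m-c}]
Let $p\geq5$. Suppose that $\pi^{\et}(\mc X_{\Kbar})$ is abelian and that its torsion subgroup $G$ has order prime to $p$. Let $A$ be the reduction of the Albanese variety of $\mc X_K$. Then $\pi^?(X)\cong\pi^?(A)\times G$ for $?=S,N,\et$.
\end{corollary*}

\noindent
In particular, every smooth complex projective variety with abelian fundamental group has commutative $S$-fundamental group scheme modulo almost all primes.

The other basic tool for computing $\pi^{\et}$ is the homotopy exact sequence. It fails for $\pi^N$; see \cite{Zh}, where criteria for exactness are given, and Remark \ref{rem-MB}. We show that a lifting modulo $p^2$ restores it.

\begin{theorem*}[Theorem \ref{homotopy}]
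Let $f:X\to S$ be a smooth morphism of smooth projective varieties, with connected fibers, which lifts to $W_2$. Then for every $s\in S(k)$ the sequence
$$\pi^N(X_s)\to\pi^N(X)\to\pi^N(S)\to1$$
is exact.
\end{theorem*}

The proof of the main theorem has three steps. First, integral $p$-adic Hodge theory gives a Lefschetz property for Hodge cohomology with coefficients in bundles coming from $\pi^{\et}$. Second, this property passes from $F^*V$ to $V$ (Proposition \ref{frob}). It therefore holds for all essentially finite bundles, whatever their rank and whether or not they lift. Third, we extend Frobenius descent data from $Y$ to $X$. The key point here is Proposition \ref{p-curv}, which shows that the vanishing of the $p$-curvature of a connection on $X$ can be tested on $Y$.

Several earlier ideas are used. Iterating the Deligne-Illusie decomposition along Frobenius pullbacks goes back to Raynaud's proof of Kodaira vanishing in \cite{DI}, and was applied to torsion line bundles in \cite{PR} and \cite{EO}. The passage from $\pi^N$ to $\pi^S$ uses Hrushovski's theorem in the manner of Esnault and Mehta \cite{EM1,EM2}. The inequality in section \ref{section-homotopy} refines the argument by which Kodaira-Spencer Higgs bundles are shown to be semistable in \cite{OV}; see also \cite{LSZ}.

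Part (i) of the main theorem is false for $p=2$, and it is false over ramified extensions of $W$ (Remark \ref{rem-sharp}). We do not know whether (ii) and (iii) hold for $p=3$, whether the condition on $H^2$ can be dropped, or whether the condition on $\pi^{\et}$ in (ii) is always satisfied.

\section{Numerically flat bundles}\label{section-nf}
Let $Z$ be a smooth projective variety over $k$. A vector bundle $V$ on $Z$ is \emph{numerically flat} if its pullback to every smooth projective curve is semistable of degree $0$. This can be tested after pullback along a surjective morphism of projective varieties. These bundles form the category of representations of $\pi^S(Z)$. Those with finite monodromy group scheme are the \emph{essentially finite} bundles, and they are the representations of $\pi^N(Z)$. We call $V$ \emph{\'etale trivializable} if it becomes trivial on a finite \'etale cover. These are the representations of $\pi^{\et}(Z)$.

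We use the following facts.
\begin{enumerate}[(N1)]
\item Numerically flat bundles are slope semistable and have numerically trivial Chern classes. The simple objects of their category are slope stable. Those of a given rank on the geometric fibers of a smooth projective family, over a base of finite type, form a bounded family. See \cite[\S\S4--5]{La1} and \cite{La0}.
\item A bundle $V$ is essentially finite if and only if $F^{n*}V$ is \'etale trivializable for some $n$. Necessity holds because a power of Frobenius kills any infinitesimal group scheme. Sufficiency is a special case of \cite{BdS}.
\item If $F^{m*}V\cong V$ for some $m\geq1$, then $V$ is \'etale trivializable \cite{LS}.
\end{enumerate}

A bundle is \emph{strongly stable} if all its Frobenius pullbacks are slope stable. For numerically flat $V$, the length of $F^{n*}V$ is nondecreasing in $n$ and is at most the rank. Hence, for $n\gg0$, the bundle $F^{n*}V$ is an iterated extension of strongly stable numerically flat bundles.

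\begin{lemma}\label{invariants}
Let $H\subset H'$ be closed subgroup schemes of a profinite $k$-group scheme $\Pi$. If $V^H=V^{H'}$ for every finite dimensional representation $V$ of $\Pi$, then $H=H'$.
\end{lemma}
\begin{proof}
Let $G$ be a finite quotient of $\Pi$ and let $V=\mc O(G)$. Then $\dim V^H$ is the index of the image of $H$ in $G$. So $H$ and $H'$ have the same image in every such $G$.
\end{proof}

Let $T$ be a scheme of finite type over $\mb F_p$ and let $\mathbf Z\to T$ be smooth and projective with geometrically connected fibers. Consider a property of vector bundles on its geometric fibers which is unaffected by extension of the algebraically closed ground field. We call it \emph{constructible} if it defines a constructible subset of the base of every family of bundles parameterized by a $T$-scheme of finite type. The next lemma is the argument of \cite{EM1,EM2}, in the form we need.

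\begin{lemma}\label{periodic}
Let $V$ be a strongly stable numerically flat bundle on a geometric fiber of $\mathbf Z\to T$. Suppose that a constructible property holds for $F^{n*}V$ for all $n\geq0$. Then it holds for some stable \'etale trivializable bundle of the same rank on $\mathbf Z_t$, for some $t\in T(\Fbar)$.
\end{lemma}
\begin{proof}
Let $M\to T$ be the moduli scheme of slope stable vector bundles with the Hilbert polynomial of $V$. It is of finite type and universally corepresents the moduli functor \cite[Theorem 4.1]{La0}. Pullback by the absolute Frobenius commutes with base change. So it defines a $T$-morphism $\Phi:M'\to M$ on the open subset $M'$ of bundles whose Frobenius pullback again belongs to $M$.

Let $x_n\in M'$ be the image of the point $F^{n*}V$. The closure $N$ of $\{x_n:n\geq m\}$ in $M$ is independent of $m$ for $m\gg0$. Thus $\Phi$ restricts to a dominant rational self-map of $N$. The property holds on a dense open subset of $N$, since it is constructible and holds at every $x_n$.

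Some power $\Phi^a$ maps an irreducible component $N_0$ of $N_{\Fbar}$ dominantly to itself. Choose a dense open $U\subset N_0$ on which the iterate $\Phi^a$ is defined and the property holds. These data are defined over a finite field $\mb F_q$; let ${\rm Fr}$ be the corresponding Frobenius endomorphism. Hrushovski's theorem \cite[Theorem 0.1]{Va} says that an irreducible correspondence on $N_0$ with dominant projections meets the graph of ${\rm Fr}^n$ for $n\gg0$. So there is $x\in U(\Fbar)$ with $\Phi^a(x)={\rm Fr}^n(x)$. As $\Phi^a$ commutes with ${\rm Fr}$, the point $x$ is periodic for $\Phi$. The corresponding bundle is \'etale trivializable by (N3).
\end{proof}

\section{Hodge cohomology and Frobenius}\label{section-hodge}
In this section and the next, $f:Y\to X$ is a morphism of smooth projective varieties over $k$, and $\tilde f:\tilde Y\to\tilde X$ is a lifting to smooth $W_2$-schemes.

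\begin{definition}\label{def-L}
A vector bundle $V$ on $X$ satisfies $(L_n)$ if the map
$$H^b(X,V\otimes\Omega^a_X)\to H^b(Y,f^*V\otimes\Omega^a_Y)$$
is bijective for $a+b<n$ and injective for $a+b=n$.
\end{definition}

Let $C^a(V)$ be the cone of $R\Gamma(X,V\otimes\Omega^a_X)\to R\Gamma(Y,f^*V\otimes\Omega^a_Y)$. Then $(L_n)$ says that, for all $a$, the complex $C^a(V)[-a]$ has no cohomology in degrees $<n$.

\begin{lemma}\label{formal}
\begin{enumerate}[(i)]
\item An extension of bundles satisfying $(L_n)$ satisfies $(L_n)$.
\item Let $V$ satisfy $(L_n)$ and let $\nabla$ be an integrable connection on $V$. Then $H^i_{\dR}(X,V)\to H^i_{\dR}(Y,f^*V)$ is bijective for $i<n$ and injective for $i=n$.
\item Let $X'\to X$ be a connected Galois \'etale cover. If $\mc O_{X'}$ satisfies $(L_n)$ with respect to $Y\times_XX'\to X'$, then every bundle on $X$ which becomes trivial on $X'$ satisfies $(L_n)$.
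\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear from the description by cones. In (ii), the cone of the map on de Rham cohomology has a finite filtration, the Hodge filtration, with graded pieces $C^a(V)[-a]$. In (iii), the bundle $V$ is associated to a representation $\rho$ of the Galois group $G$, and $C^a(V)=R\Gamma(G,C^a(\mc O_{X'})\otimes\rho)$. Group cohomology preserves the vanishing of cohomology below a given degree.
\end{proof}

We recall the construction in \cite[\S2]{DI}, keeping track of $f$. Choose affine open covers $\{U_i\}$ of $X$ and $\{U'_i\}$ of $Y$ with $f(U_i')\subset U_i$. We allow repetitions and empty sets. Choose liftings $F_i$ and $F_i'$ of Frobenius on the corresponding open subsets of $\tilde X$ and $\tilde Y$, compatible with the Frobenius of $W_2$. There are $\mc O$-linear maps
$$\zeta_i:F^*\Omega^1_X\to\Omega^1_X,\qquad h_{ij}:F^*\Omega^1_X\to\mc O_X,\qquad \kappa_i:f^*F^*\Omega^1_X\to\mc O_Y$$
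on $U_i$, $U_i\cap U_j$ and $U_i'$ respectively. For a local function $u$ with lifting $\tilde u$ they are given by
\begin{align*}
\zeta_i(F^*du)&=p^{-1}\,d(F_i^*\tilde u),\\
h_{ij}(F^*du)&=p^{-1}(F_j^*\tilde u-F_i^*\tilde u),\\
\kappa_i(F^*du)&=p^{-1}(\tilde f^*F_i^*\tilde u-F_i'^*\tilde f^*\tilde u).
\end{align*}
Define $\zeta_i'$ and $h'_{ij}$ on $Y$ in the same way. On sections of the form $F^*\omega$ we have
\begin{equation}\label{cocycle}
d\zeta_i=0,\qquad \zeta_j-\zeta_i=dh_{ij},\qquad h_{ij}+h_{jl}=h_{il},
\end{equation}
\begin{equation}\label{homotopy-f}
f^*\zeta_i-\zeta_i'f^*=d\kappa_i,\qquad f^*h_{ij}-h'_{ij}f^*=\kappa_j-\kappa_i .
\end{equation}
By \eqref{cocycle}, the pair $(h_{ij},\zeta_i)$ defines a morphism $\varphi^1:\Omega^1_X[-1]\to F_*\Omega_X^\bullet$ in the derived category of $\mc O_X$-modules. Products and antisymmetrization then give
\begin{equation}\label{DI}
\varphi_X:\bigoplus_{a<p}\Omega^a_X[-a]\to F_*\Omega_X^\bullet,
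\end{equation}
which is an isomorphism on cohomology sheaves in degrees $<p$ \cite[Th\'eor\`eme 2.1]{DI}. By \eqref{homotopy-f}, the morphism $\varphi^1$ commutes with pullback along $f$. The map $f^*F_*\Omega^\bullet_X\to F_*\Omega^\bullet_Y$ is multiplicative, so the same is true of \eqref{DI}.

\begin{proposition}\label{frob}
Let $n<p$ and let $V$ be a vector bundle on $X$. If $F^*V$ satisfies $(L_n)$, then so does $V$.
\end{proposition}
\begin{proof}
Give $F^*V$ its canonical connection. The direct image under $F$ of its de Rham complex is $V\otimes F_*\Omega_X^\bullet$. Tensoring \eqref{DI} with $V$ gives, for $i<p$, bijections
$$\bigoplus_{a+b=i}H^b(X,V\otimes\Omega_X^a)\xrightarrow{\ \sim\ }H^i_{\dR}(X,F^*V).$$
They are compatible with the corresponding bijections for $f^*V$ on $Y$. Now apply Lemma \ref{formal}(ii) to $F^*V$.
\end{proof}

\section{Vanishing of the $p$-curvature}\label{section-p-curv}
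The $p$-curvature of a connection on $E$ is a section of $\End(E)\otimes F^*\Omega^1_X$. The conditions $(L_n)$ say nothing directly about this bundle. We get around this by attaching a de Rham class to the $p$-curvature. The operator $g$ in the following proof is analogous to the Sen operator of \cite{BL}.

\begin{proposition}\label{p-curv}
Let $E$ be a vector bundle on $X$ such that $\End(E)$ satisfies $(L_1)$. Let $\nabla$ be an integrable connection on $E$. If $f^*\nabla$ has zero $p$-curvature, then so does $\nabla$.
\end{proposition}
\begin{proof}
Let $\psi$ be the $p$-curvature of $\nabla$. In \'etale coordinates $x_1,\dots,x_d$, with $\nabla_l=\nabla_{\partial/\partial x_l}$, we have
$$\psi=\sum_l\psi_l\otimes F^*dx_l,\qquad \psi_l=\nabla_l^p .$$
The $\psi_l$ are horizontal endomorphisms of $E$ which commute with each other \cite[\S5]{Ka}. Consequently \eqref{cocycle} and \eqref{homotopy-f} may be applied to $\psi$, with $\nabla$ in place of $d$. In particular, $(h_{ij}(\psi),\zeta_i(\psi))$ is a cocycle. Let $c\in H^1_{\dR}(X,\End(E))$ be its class.

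The image of $\psi$ in $\End(f^*E)\otimes F^*\Omega^1_Y$ is the $p$-curvature of $f^*\nabla$, which is zero. So \eqref{homotopy-f} gives
\begin{equation}\label{e-cobound}
f^*\zeta_i(\psi)=\nabla\kappa_i(\psi),\qquad f^*h_{ij}(\psi)=\kappa_j(\psi)-\kappa_i(\psi).
\end{equation}
Thus $f^*c=0$, and so $c=0$ by Lemma \ref{formal}(ii). This means that there are endomorphisms $g_i$ of $E\vert_{U_i}$ with
\begin{equation}\label{e-g}
\nabla g_i=\zeta_i(\psi),\qquad g_j-g_i=h_{ij}(\psi).
\end{equation}
By \eqref{e-cobound} and \eqref{e-g}, the sections $f^*g_i-\kappa_i(\psi)$ glue to a horizontal endomorphism of $f^*E$. By Lemma \ref{formal}(ii) it is the pullback of a horizontal endomorphism of $E$. Subtracting the latter from all the $g_i$, we may assume that
\begin{equation}\label{e-normal}
f^*g_i=\kappa_i(\psi).
\end{equation}

Fix $i$ and a closed point $y\in U_i'$. Put $x=f(y)$ and $g=g_i$, and choose coordinates near $x$. There are functions $u_l$ with $\zeta_i(F^*dx_l)=x_l^{p-1}dx_l+du_l$. On $\End(E)$ the operator $\nabla_j^p$ is the commutator with $\psi_j$. Since the $\psi_l$ are horizontal and $\partial_j^p=0$, equation \eqref{e-g} gives
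$$[\psi_j,g]=\nabla_j^{p-1}\Big(x_j^{p-1}\psi_j+\sum_l(\partial_ju_l)\psi_l\Big)=(p-1)!\,\psi_j .$$
In other words,
\begin{equation}\label{e-sen}
[g,\psi_j]=\psi_j\qquad\text{for all }j.
\end{equation}

By \eqref{e-normal}, the value $g(x)$ is a linear combination of the $\psi_l(x)$. Hence it commutes with every $\psi_j(x)$. Now \eqref{e-sen} shows that $\psi_j(x)=0$ for all $j$, and therefore $g(x)=0$. It follows that $1-{\rm ad}(g)$ is invertible near $x$. By \eqref{e-sen} it kills $\psi_j$, so $\psi$ vanishes near $x$. Since $X$ is integral, $\psi=0$.
\end{proof}

\begin{corollary}\label{descent}
Let $E$ be a vector bundle on $X$ such that $\End(E)$ satisfies $(L_2)$. Let $V$ be a vector bundle on $Y$ with $F^*V\cong f^*E$. Then there is a vector bundle $V_0$ on $X$ with $F^*V_0\cong E$ and $f^*V_0\cong V$.
\end{corollary}
\begin{proof}
The canonical connection on $F^*V$ gives a connection $\nabla'$ on $f^*E$. We use $(L_2)$ in three bidegrees.

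The Atiyah class of $E$ lies in $H^1(X,\End(E)\otimes\Omega^1_X)$ and maps to that of $f^*E$, which is zero. So $E$ has a connection $\nabla$. The difference $\nabla'-f^*\nabla$ comes from $H^0(X,\End(E)\otimes\Omega^1_X)$, so we may assume that $f^*\nabla=\nabla'$. The curvature of $\nabla$ lies in $H^0(X,\End(E)\otimes\Omega^2_X)$ and pulls back to zero, so $\nabla$ is integrable.

By Proposition \ref{p-curv} the $p$-curvature of $\nabla$ vanishes. By Cartier descent \cite[Theorem 5.1]{Ka}, the pair $(E,\nabla)$ is $F^*V_0$ with its canonical connection, for some bundle $V_0$. The isomorphism $F^*f^*V_0\cong F^*V$ is horizontal, and so it descends to an isomorphism $f^*V_0\cong V$.
\end{proof}

\section{Comparison with the generic fiber}\label{section-generic}
In this section $f$ is the special fiber of a morphism $\mc Y\to\mc X$ over $W$.

We use the following theorem of Fontaine-Laffaille and Fontaine-Messing \cite{FL,FM}; see \cite[\S3]{BM} for an exposition. Let $i\leq p-2$. Then $H^i_{\dR}(X)$, with its Hodge filtration, is an object of the abelian category of torsion Fontaine-Laffaille modules with weights in $[0,p-2]$. Morphisms in this category are strict for the filtrations. There is an exact and fully faithful functor from it to Galois modules which sends $H^i_{\dR}(X)$ to $H^i(\mc X_{\Kbar},\mb Z/p)$, functorially in $\mc X$.

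By \cite{DI}, the graded pieces of $H^i_{\dR}(X)$ in this range are the spaces $H^b(X,\Omega_X^a)$ with $a+b=i$. We obtain the following statement.

\begin{lemma}\label{FM}
Let $a+b=i\leq p-2$. If $H^i(\mc X_{\Kbar},\mb Z/p)\to H^i(\mc Y_{\Kbar},\mb Z/p)$ is injective, respectively bijective, then so is $H^b(X,\Omega^a_X)\to H^b(Y,\Omega^a_Y)$. \qed
\end{lemma}

\begin{proposition}\label{L-ess-finite}
\begin{enumerate}[(i)]
\item If $p\geq3$ and $f_{\Kbar}$ is surjective on $\pi^{\et}$, then every essentially finite bundle on $X$ satisfies $(L_1)$.
\item If $p\geq5$ and $f_{\Kbar}$ is $2$-connected, then every essentially finite bundle on $X$ satisfies $(L_2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $n=1$ in case (i) and $n=2$ in case (ii), so that $n\leq p-2$. A connected Galois \'etale cover $X'\to X$ lifts to a finite \'etale cover $\mc X'\to\mc X$. Put $\mc Y'=\mc Y\times_{\mc X}\mc X'$. Both schemes have geometrically connected fibers. By hypothesis, the map
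$$H^i(\mc X'_{\Kbar},\mb Z/p)\to H^i(\mc Y'_{\Kbar},\mb Z/p)$$
is bijective for $i<n$ and injective for $i=n$. Lemma \ref{FM} shows that $\mc O_{X'}$ satisfies $(L_n)$. By Lemma \ref{formal}(iii), so does every \'etale trivializable bundle on $X$. Now use (N2) and Proposition \ref{frob}.
\end{proof}

\begin{lemma}\label{etale}
Suppose that $f_{\Kbar}$ is bijective on $\pi^{\et}$. Then $\pi^{\et}(Y)\to\pi^{\et}(X)$ is an isomorphism in each of the following cases:
\begin{enumerate}[(i)]
\item $f$ is surjective and separable;
\item $p\geq3$ and $\pi^{\et}(\mc X_{\Kbar})$ is prosolvable.
\end{enumerate}
\end{lemma}
\begin{proof}
The map is surjective because the specialization maps are surjective.

(i) Let $\mc Y'\to\mc Y$ be a finite \'etale cover. We have $\pi^{\et}(\mc Y_K)\cong\pi^{\et}(\mc X_K)$, so $\mc Y'_K$ is the pullback of a finite \'etale cover of $\mc X_K$. Let $\mc X'$ be the normalization of $\mc X$ in this cover. The morphism $\mc Y\to\mc X$ is smooth at the generic point of $Y$, and normalization commutes with smooth base change. Hence $\mc X'\to\mc X$ is \'etale over the generic point of $X$. By purity of the branch locus it is \'etale everywhere, and its pullback is $\mc Y'$. Thus every finite \'etale cover of $Y$ comes from $X$.

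(ii) Let $N$ be the kernel. It is prosolvable. If $N\neq1$, there is a nonzero homomorphism $N\to\mb Z/\ell$ for some prime $\ell$, and it extends to an open subgroup containing $N$. So there is a connected finite \'etale cover $X'\to X$, with pullback $Y'$, for which $H^1(X',\mb Z/\ell)\to H^1(Y',\mb Z/\ell)$ is not surjective. For $\ell\neq p$ this contradicts smooth and proper base change. For $\ell=p$, these groups are the Frobenius invariants in $H^1(X',\mc O)$ and $H^1(Y',\mc O)$. The map between the latter spaces is bijective by Lemma \ref{FM}, which is again a contradiction.
\end{proof}

\section{The homotopy sequence}\label{section-homotopy}
In this section $p$ is arbitrary. Let $f:X\to S$ be a smooth morphism of smooth projective varieties, with connected fibers, which lifts to a morphism of smooth $W_2$-schemes.

Assume first that $S$ is a curve. The degree of a coherent sheaf $A$ on $S$ is $\chi(A)-{\rm rank}(A)\chi(\mc O_S)$. In particular, nonzero torsion sheaves have positive degree. For a vector bundle $V$ on $X$, the sequence $0\to f^*\Omega_S^1\to\Omega^1_X\to\Omega^1_{X/S}\to0$ gives a connecting map
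$$\theta_V:f_*(V\otimes\Omega^1_{X/S})\to R^1f_*V\otimes\Omega^1_S.$$
Call a pair of coherent subsheaves $A^{1}\subset f_*(V\otimes\Omega^1_{X/S})$ and $A^{0}\subset R^1f_*V$ \emph{invariant} if $\theta_V(A^1)\subset A^0\otimes\Omega^1_S$. Define
$$m(V)=\max_{(A^1,A^0)\text{ invariant}}(\deg A^1+\deg A^0),\qquad e(V)=m(V)-\deg f_*V.$$
The zero pair shows that $m(V)\geq0$.

We need the following case of \cite[Theorems 2.8 and 3.8]{OV}. The lifting of $S$ defines an exact functor $C^{-1}$ from Higgs sheaves $(A,\theta)$ on $S$ with $\theta^2=0$ to sheaves with connection. It sends $(A,0)$ to $F^*A$ with its canonical connection. Given the lifting of $f$, it sends the Higgs sheaf $f_*(V\otimes\Omega^1_{X/S})\oplus R^1f_*V$, with Higgs field $\theta_V$, to
$$\mc H:=R^1f_*(F^*V\otimes\Omega^\bullet_{X/S})$$
with its Gauss-Manin connection. (The sign of the Higgs field does not affect the isomorphism class, as this Higgs sheaf is graded.)

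\begin{lemma}\label{inequality}
For every vector bundle $V$ on $X$ we have $e(F^*V)\geq p\,e(V)$.
\end{lemma}
\begin{proof}
Put $E=F^*V$. Choose an invariant pair for $V$ of total degree $m(V)$. Applying $C^{-1}$ gives a subsheaf $A\subset\mc H$ preserved by the connection. It is an extension of $F^*A^1$ by $F^*A^0$, so $\deg A=p\,m(V)$.

The relative connection is an $\mc O_S$-linear map $f_*E\to f_*(E\otimes\Omega^1_{X/S})$. By Cartier descent and flat base change its kernel is $F^*f_*V$. So its image $D$ has degree
$$\deg D=\deg f_*E-p\deg f_*V.$$
Let $Z\subset f_*(E\otimes\Omega^1_{X/S})$ be the subsheaf of closed forms. There is an exact sequence
$$0\to Z/D\to\mc H\to R^1f_*E.$$
Let $B^1$ be the inverse image of $A$ in $Z$, and let $B^0$ be the image of $A$ in $R^1f_*E$. By the definition of the Gauss-Manin connection as a connecting map, the composite
$$Z\to\mc H\to\mc H\otimes\Omega^1_S\to R^1f_*E\otimes\Omega^1_S$$
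is $\theta_E$ up to sign. Hence $(B^1,B^0)$ is an invariant pair for $E$, and
$$m(E)\geq\deg A+\deg D=p\,m(V)+\deg f_*E-p\deg f_*V.$$
This is the required inequality.
\end{proof}

\begin{proposition}\label{direct-image}
Let $S$ have any dimension and let $V$ be numerically flat on $X$. Then $f_*V$ is numerically flat and $f_*V\otimes k(s)=H^0(X_s,V\vert_{X_s})$ for all $s\in S(k)$.
\end{proposition}
\begin{proof}
Nonzero sections of a numerically flat bundle vanish nowhere. So $f^*f_*V\to V$ is the inclusion of a subbundle over the dense open set of $S$ on which $h^0(X_s,V\vert_{X_s})$ is minimal.

Suppose that $S$ is a curve. Since $V$ is semistable of degree $0$, we get $\deg f_*V\leq0$. Hence $e(V)\geq0$. By (N1) the bundles $V_n=F^{n*}V$ form a bounded family. By generic base change and noetherian induction, so do the sheaves $f_*V_n$, $R^1f_*V_n$ and $f_*(V_n\otimes\Omega^1_{X/S})$. Thus the numbers $e(V_n)$ are bounded above. But $e(V_n)\geq p^ne(V)$ by Lemma \ref{inequality}. It follows that $e(V)=0$, that is,
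$$m(V)=0\qquad\text{and}\qquad\deg f_*V=0.$$
If $A^0$ is the torsion subsheaf of $R^1f_*V$, then the pair $(0,A^0)$ is invariant. So $A^0=0$. Since $S$ is a smooth curve, this implies that $f_*V$ commutes with base change.

Now let $\dim S\geq2$. The $p$th power of an ample line bundle lifts to the given lifting of $S$, and so do all sections of its large powers. Hence any two closed points of $S$ lie on a smooth complete intersection curve which lifts inside the lifting of $S$. The restriction of $f$ to such a curve lifts as well. By the previous paragraph, $h^0(X_s,V\vert_{X_s})$ is independent of $s$.

By Grauert's theorem, $f_*V$ is locally free and commutes with base change. Moreover $f^*f_*V$ is a subbundle of $V$, so the dual of $f_*V$ is nef. Its determinant is nef and has degree $0$ on our complete intersection curves, so it is numerically trivial. A nef bundle with numerically trivial determinant is numerically flat.
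\end{proof}

\begin{theorem}\label{homotopy}
Let $f:X\to S$ be a smooth morphism of smooth projective varieties, with connected fibers, which lifts to $W_2$. Let $x\in X(k)$ and $s=f(x)$. Then
$$\pi^N(X_s,x)\to\pi^N(X,x)\to\pi^N(S,s)\to1$$
is exact. Further, $\pi^S(S,s)$ is the quotient of $\pi^S(X,x)$ by the smallest closed normal subgroup scheme containing the image of $\pi^S(X_s,x)$.
\end{theorem}
\begin{proof}
The map $\pi^S(X)\to\pi^S(S)$ is faithfully flat by \cite[Lemma 8.1]{La1}. Hence so is $\pi^N(X)\to\pi^N(S)$. Let $H'$ be the kernel of the latter and let $H\subset H'$ be the image of $\pi^N(X_s)$.

Let $V$ be an essentially finite bundle on $X$. By Proposition \ref{direct-image}, the space $V_x^H=H^0(X_s,V\vert_{X_s})$ is the fiber at $x$ of the numerically flat subbundle $f^*f_*V\subset V$. This subbundle has finite monodromy. By faithful flatness so does $f_*V$. Therefore $H'$ acts trivially on $V_x^H$. Lemma \ref{invariants} gives $H=H'$.

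For the last assertion, let $V$ be numerically flat and trivial on $X_s$. Then $f^*f_*V=V$ by Proposition \ref{direct-image}, so $V$ comes from a representation of $\pi^S(S)$.
\end{proof}

\begin{remark}\label{rem-MB}
The lifting is needed. Let $A$ be a product of two supersingular elliptic curves. The subgroup schemes $H_s\cong\alpha_p$ of $\alpha_p^2\subset A$ are parameterized by $s\in\mb P^1$, and the quotients $A/H_s$ form the Moret-Bailly family $X\to\mb P^1$ \cite{MB}. Pull back the torsor $A\to A/\alpha_p^2$ to $X$. The image of $\pi^N(X_s)$ in $\alpha_p^2$ is $H_s$, which varies with $s$. As $\pi^N(\mb P^1)$ is trivial, the homotopy sequence is not exact.
\end{remark}

\section{Main Theorem}

\begin{theorem}\label{m-t}
Let $\mc Y\to\mc X$ be a morphism of smooth projective $W(k)$-schemes whose special fibers $Y$ and $X$ are connected. Let $f:Y\to X$ be its special fiber.
\begin{enumerate}[(i)]
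\item If $p\geq3$ and $f_{\Kbar}$ is surjective on $\pi^{\et}$, then $\pi^N(Y)\to\pi^N(X)$ is faithfully flat.
\item If $p\geq5$ and $f_{\Kbar}$ is $2$-connected, then $\pi^N(Y)\to\pi^N(X)$ is an isomorphism if and only if $\pi^{\et}(Y)\to\pi^{\et}(X)$ is an isomorphism.
\item Let $p\geq 5$ and let $f_{\Kbar}$ be $2$-connected. Assume that $f$ is surjective and separable, or that $\pi^{\et}(\mc X_{\Kbar})$ is abelian. Then $\pi^?(Y)\to\pi^?(X)$ is an isomorphism for $?=S,N,\et$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Proposition \ref{L-ess-finite}, $H^0(X,V)=H^0(Y,f^*V)$ for every essentially finite $V$. Apply Lemma \ref{invariants} to the image of $\pi^N(Y)$ in $\pi^N(X)$.

(ii) The condition is necessary, as $\pi^{\et}$ is the largest pro-\'etale quotient of $\pi^N$. Assume that it holds. By (i), $f^*$ is fully faithful on essentially finite bundles. Let $V$ be essentially finite on $Y$. By (N2) and our assumption, $F^{n*}V\cong f^*E$ for some $n$ and some essentially finite $E$ on $X$. The bundle $\End(E)$ satisfies $(L_2)$ by Proposition \ref{L-ess-finite}. If $n>0$, Corollary \ref{descent} gives a bundle $E'$ with $F^*E'\cong E$ and $f^*E'\cong F^{(n-1)*}V$. It is essentially finite by (N2). By induction on $n$, the bundle $V$ is the pullback of an essentially finite bundle. So $f^*$ is an equivalence.

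(iii) The assertions for $\pi^{\et}$ and $\pi^N$ follow from Lemma \ref{etale} and (ii). We treat $\pi^S$ in three steps.

\smallskip
\emph{Step 1. Spreading out.}
By N\'eron desingularization, $W$ is a filtered colimit of smooth $\mb Z_{(p)}$-algebras \cite[\S3.6]{BLR}. So our morphism comes from a morphism $\mathbf Y\to\mathbf X$ of smooth projective $R$-schemes with geometrically connected fibers, where $R$ is an integral smooth $\mb Z_{(p)}$-algebra with a map $R\to W$. If $f$ is surjective and separable, we localize $R$ so that this holds on every fiber. Let $T={\rm Spec}\,(R/p)$.

Every $t\in T(\Fbar)$ lifts to a map $R\to W(\Fbar)$, since $R$ is smooth. The scheme ${\rm Spec}\,(R\otimes\mb Q)$ is connected and has characteristic $0$. Hence the fundamental groups of the geometric fibers over it, and the cohomology groups of their finite \'etale covers, are identified by specialization. So each $\mathbf Y_t\to\mathbf X_t$ has a lifting which satisfies the hypotheses of (iii). In particular, Proposition \ref{L-ess-finite}(ii) and Lemma \ref{etale} apply to it.

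\smallskip
\emph{Step 2. Every numerically flat bundle $V$ on $X$ satisfies $(L_2)$.}
Suppose first that $V$ is strongly stable and does not satisfy $(L_2)$. By Proposition \ref{frob}, no $F^{n*}V$ satisfies $(L_2)$. The failure of $(L_2)$ is a constructible property, by generic base change. By Lemma \ref{periodic}, $(L_2)$ fails for an \'etale trivializable bundle on some $\mathbf X_t$. This contradicts Step 1.

In general, some $F^{n*}V$ is an iterated extension of strongly stable numerically flat bundles. The claim follows from Lemma \ref{formal}(i) and Proposition \ref{frob}.

Thus $f^*$ is bijective on ${\rm Hom}$ and ${\rm Ext}^1$ between numerically flat bundles. So it is fully faithful, and its essential image $\mc I$ is closed under extensions. By Corollary \ref{descent}, if $V$ is a bundle on $Y$ with $F^*V\in\mc I$, then $V\in\mc I$.

\smallskip
\emph{Step 3. Every numerically flat bundle $V$ on $Y$ lies in $\mc I$.}
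By Step 2 we may assume that $V$ is strongly stable, of rank $r$, and it suffices to show that $F^{n*}V\in\mc I$ for some $n$.

Suppose that $f$ is surjective and separable. By (N1) there is a family $\mc B$ of vector bundles on the fibers of $\mathbf X_T\to T$, parameterized by a $T$-scheme of finite type, which contains all numerically flat bundles of rank $r$. By Chevalley's theorem, the property of not being the pullback of a member of $\mc B$ is constructible. No \'etale trivializable bundle of rank $r$ on any $\mathbf Y_t$ has this property, because $\pi^{\et}(\mathbf Y_t)\cong\pi^{\et}(\mathbf X_t)$. By Lemma \ref{periodic}, $F^{n*}V\cong f^*E$ for some $n$ and some bundle $E$ on $X$ belonging to $\mc B$. Since $f$ is surjective, $E$ is numerically flat.

Suppose that $\pi^{\et}(\mc X_{\Kbar})$ is abelian. Then each $\pi^{\et}(\mathbf Y_t)$ is abelian, so stable \'etale trivializable bundles on $\mathbf Y_t$ have rank $1$. Lemma \ref{periodic} shows that $r=1$. Now repeat the argument of the last paragraph, taking for $\mc B$ the family of numerically trivial line bundles. The resulting $E$ is numerically flat by the choice of $\mc B$.

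Thus $f^*$ is an equivalence between the categories of numerically flat bundles, and $\pi^S(Y)\to\pi^S(X)$ is an isomorphism.
\end{proof}

\begin{corollary}\label{m-c}
Let $p\geq5$. Suppose that $\pi^{\et}(\mc X_{\Kbar})$ is abelian and that its torsion subgroup $G$ has order prime to $p$. Let $A$ be the reduction of the Albanese variety of $\mc X_K$. Then
$$\pi^?(X)\cong\pi^?(A)\times G\qquad\text{for }?=S,N,\et.$$
In particular, these group schemes are commutative.
\end{corollary}
\begin{proof}
Choose a point of $\mc X(W)$. By the criterion of N\'eron-Ogg-Shafarevich, the Albanese variety of $\mc X_K$ extends to an abelian scheme $\mc A$. By the N\'eron mapping property, the Albanese map extends to $\mc X\to\mc A$. Choose a splitting $\pi^{\et}(\mc X_{\Kbar})\cong\pi^{\et}(\mc A_{\Kbar})\times G$. Since $p$ does not divide $|G|$, the projection to $G$ comes from a finite \'etale $G$-cover $\mc X'\to\mc X$.

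The composite $\mc X'\to\mc A$ is bijective on $\pi^{\et}$ of the geometric generic fibers. A connected \'etale cover of $\mc A_{\Kbar}$ is an abelian variety, so its $H^2$ with coefficients in $\mb Z/p$ is that of its fundamental group. The $H^2$ of the fundamental group of any variety injects into the $H^2$ of the variety. Hence $\mc X'_{\Kbar}\to\mc A_{\Kbar}$ is $2$-connected.

By Theorem \ref{m-t}(iii), numerically flat bundles on $X'$ and on $A$ form equivalent categories. The map $X'\to A$ is $G$-invariant. So numerically flat bundles on $X$, which are the $G$-equivariant ones on $X'$, correspond to numerically flat bundles on $A$ with an action of $G$. This gives $\pi^S(X)\cong\pi^S(A)\times G$. The other two cases follow by passing to quotients. The group scheme $\pi^S(A)$ is commutative; it is described explicitly in \cite{La2}.
\end{proof}

\begin{corollary}\label{complex}
Let $\phi:Y\to X$ be a morphism of smooth complex projective varieties which is bijective on $\pi_1$ and surjective on $\pi_2$. Assume that $\phi$ is surjective or that $\pi_1(X)$ is abelian. Choose a model of $\phi$ over a finitely generated ring $R\subset\mb C$. Then there is a dense open $U\subset{\rm Spec}\,R$ such that $\pi^S(Y_t)\to\pi^S(X_t)$ and $\pi^N(Y_t)\to\pi^N(X_t)$ are isomorphisms for every geometric point $t$ of $U$ of positive characteristic.
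\end{corollary}
\begin{proof}
Choose $U$ smooth over $\mb Z[1/6]$ such that both models are smooth and projective over $U$. If $\phi$ is surjective, shrink $U$ so that every $\phi_t$ is surjective and separable. Each point $t:{\rm Spec}\,k\to U$ lifts to $W(k)$. As in Step 1 above, Theorem \ref{m-t}(iii) applies to this lifting.
\end{proof}

\begin{remark}
The Quot scheme of torsion quotients of degree $d\geq2$ of a bundle on a curve $C$ lifts to $W$, because the curve and the bundle do. In characteristic $0$ its fundamental group is the abelianization of that of the curve. So for $p\geq5$, Corollary \ref{m-c} recovers the computation in \cite{GS} from this fact alone. In the same way it recovers \cite{PS1}, and \cite{PS2} for surfaces with a projective lifting whose first homology has no $p$-torsion.

The corollary also applies when no description of the fibers of the Albanese map is available. For example, let $\mc X$ be smooth over $W$ and closed in an abelian scheme $\mc A$. Assume that $\mc A_{\Kbar}$ is simple and that $2\dim X>\dim A$. Then $\pi^{\et}(\mc X_{\Kbar})\cong\pi^{\et}(\mc A_{\Kbar})$ by \cite{De}. Hence $\pi^S(X)\cong\pi^S(A)$ for $p\geq5$.
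\end{remark}

\begin{remark}\label{rem-sharp}
Part (i) of Theorem \ref{m-t} fails over $W[\zeta]$, where $\zeta$ is a primitive $p$th root of unity. For $p=2$ this ring is $W$ itself. Let $\mc E$ be the canonical lifting of an ordinary elliptic curve $E$, so that $\mc E[p]=\mb Z/p\times\mu_p$. Let $P$ generate the first factor, and view $\zeta$ as a section of the second. Let $\mc Y$ be the quotient of $\mc E\times\mc E$ by the \'etale subgroup generated by $(P,\zeta)$. The second projection induces a map $\mc Y\to\mc E/\mu_p$.

On generic fibers this map is surjective with connected fibers, so it is surjective on $\pi^{\et}$. On special fibers it factors through the nontrivial $\mu_p$-torsor $E\to E/\mu_p$, because $\zeta$ reduces to the identity. So it is not faithfully flat on $\pi^N$.
\end{remark}

\begin{thebibliography}{BHo}

\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

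\bibitem[BdS]{BdS} I.~Biswas and J.~P.~dos Santos, \emph{Vector bundles trivialized by proper morphisms and the fundamental group scheme}, J. Inst. Math. Jussieu \textbf{10} (2011).

\bibitem[BHo]{BHo} I.~Biswas and Y.~Holla, \emph{Comparison of fundamental group schemes of a projective variety and an ample hypersurface}, J. Algebraic Geom. \textbf{16} (2007).

\bibitem[BPS]{BPS} I.~Biswas, A.~J.~Parameswaran and S.~Subramanian, \emph{Monodromy group for a strongly semistable principal bundle over a curve}, Duke Math. J. \textbf{132} (2006).

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BM]{BM} C.~Breuil and W.~Messing, \emph{Torsion \'etale and crystalline cohomologies}, Ast\'erisque \textbf{279} (2002).

\bibitem[De]{De} O.~Debarre, \emph{Fulton-Hansen and Barth-Lefschetz theorems for subvarieties of abelian varieties}, J. Reine Angew. Math. \textbf{467} (1995).

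\bibitem[DI]{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987).

\bibitem[EM1]{EM1} H.~Esnault and V.~Mehta, \emph{Simply connected projective manifolds in characteristic $p>0$ have no nontrivial stratified bundles}, Invent. Math. \textbf{181} (2010).

\bibitem[EM2]{EM2} H.~Esnault and V.~Mehta, \emph{Weak density of the fundamental group scheme}, Int. Math. Res. Not. (2011).

\bibitem[EO]{EO} H.~Esnault and A.~Ogus, \emph{Hodge cohomology of invertible sheaves}, in Motives and algebraic cycles, Fields Inst. Commun. \textbf{56} (2009).

\bibitem[FL]{FL} J.-M.~Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982).

\bibitem[FM]{FM} J.-M.~Fontaine and W.~Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. \textbf{67} (1987).

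\bibitem[GS]{GS} C.~Gangopadhyay and R.~Sebastian, \emph{Fundamental group schemes of some Quot schemes on a smooth projective curve}, arXiv:1909.10775.

\bibitem[HM]{HM} A.~Hogadi and V.~Mehta, \emph{Birational invariance of the $S$-fundamental group scheme}, Pure Appl. Math. Q. \textbf{7} (2011).

\bibitem[Ka]{Ka} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970).

\bibitem[LSZ]{LSZ} G.~Lan, M.~Sheng and K.~Zuo, \emph{Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[LS]{LS} H.~Lange and U.~Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977).

\bibitem[La0]{La0} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004).

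\bibitem[La1]{La1} A.~Langer, \emph{On the $S$-fundamental group scheme}, Ann. Inst. Fourier \textbf{61} (2011).

\bibitem[La2]{La2} A.~Langer, \emph{On the $S$-fundamental group scheme. II}, J. Inst. Math. Jussieu \textbf{11} (2012).

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\mb P^1$}, Ast\'erisque \textbf{86} (1981).

\bibitem[No]{No} M.~V.~Nori, \emph{On the representations of the fundamental group}, Compositio Math. \textbf{33} (1976).

\bibitem[OV]{OV} A.~Ogus and V.~Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES \textbf{106} (2007).

\bibitem[PS1]{PS1} A.~Paul and R.~Sebastian, \emph{Fundamental group schemes of $n$-fold symmetric product of a smooth projective curve}, preprint (2019).

\bibitem[PS2]{PS2} A.~Paul and R.~Sebastian, \emph{Fundamental group schemes of Hilbert scheme of $n$ points on a smooth projective surface}, Bull. Sci. Math. \textbf{164} (2020).

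\bibitem[PR]{PR} R.~Pink and D.~Roessler, \emph{A conjecture of Beauville and Catanese revisited}, Math. Ann. \textbf{330} (2004).

\bibitem[Va]{Va} Y.~Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, J. Algebraic Geom. \textbf{27} (2018).

\bibitem[Zh]{Zh} L.~Zhang, \emph{The homotopy sequence of Nori's fundamental group}, J. Algebra \textbf{393} (2013).

\end{thebibliography}

\end{document}
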